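\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blk}{\operatorname{blk}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{\bf Deterministic Approximation of Text-to-Pattern $\ell_p$ Distances\\ in $\tO(n/\eps^{1/(p+1)})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input is an integer text of length $n$ and an integer pattern of length $m$, and the task is to report their $\ell_p$ distance at every alignment up to a factor $1\pm\eps$. Studen\'y and Uzna\'nski solved this in time $\tO(n/\eps)$ for every constant $p$, deterministically for $p\ge1$ and with randomization for $p<1$.

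We give a deterministic algorithm with running time $\tO(n/\eps^{1/(p+1)})$ for every constant $p>0$. For $\ell_1$ this is $\tO(n/\sqrt\eps)$. When $p$ is not an even integer, the exponent $1/(p+1)$ is tight in two senses. It is optimal, unconditionally, among deterministic algorithms that read the text through adaptively chosen convolutions of symbol encodings. It is optimal among all deterministic algorithms if and only if the exponent $1$ is optimal for deterministic approximation of Hamming distances.
\end{abstract}

\section{Introduction}
In text-to-pattern distance problems a pattern $P$ of length $m$ slides along a text $T$ of length $n$, and a distance has to be reported at each position. For numerical strings the usual choice is an $\ell_p$ distance, with Hamming distance playing the role of $p=0$. When $p$ is a positive even integer, $|x-y|^p$ is a polynomial and $p+1$ convolutions give the exact answer. No near-linear exact algorithm is known for any other $p$. Abrahamson's $\tO(n\sqrt m)$ bound for Hamming distance~\cite{Abr87} was only very recently improved to $\bigo(nm^{1/2-c})$, for a constant $c>0$, by Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26}. The $\ell_1$ problem has the same complexity up to logarithmic factors~\cite{LUW19}.

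If a relative error $\eps$ is allowed, the time becomes near-linear in $n$, and the issue is the dependence on $\eps$. For Hamming distance, Karloff~\cite{Kar93} obtained $\tO(n/\eps^2)$ deterministically. Randomized algorithms lowered this to $\tO(n/\eps)$~\cite{KP15,KP18}, $\tO(n/\eps^{0.93})$~\cite{CJVX23} and $\tO(n/\eps^{2/3})$~\cite{FKN26}, and to $\tO(n+\eps^{-2})$ when $n=2m$~\cite{Uzn26}. On the deterministic side, Fischer, Jin and Xu~\cite{FJX25} reached $nm^{o(1)}/\eps$. This linear dependence on $1/\eps$ is described in~\cite{FKN26} as a natural barrier for deterministic algorithms.

For $\ell_1$ distance, Lipsky and Porat~\cite{LP11} gave a deterministic $\tO(n/\eps^2)$ algorithm, and Gawrychowski and Uzna\'nski~\cite{GU18} a randomized $\tO(n/\eps)$ one. The work closest to ours is that of Studen\'y and Uzna\'nski~\cite{SU19}. For $1\le p\le1/\eps$ they give a deterministic algorithm with time $\bigo(\frac n\eps\log m\log U)$, where $U$ bounds the symbols. For $0<p<1$ they give a randomized one with time $\tO(\frac{n}{p\eps})$. To our knowledge, no better dependence on $\eps$ has been published for any fixed $p>0$ other than the even integers.

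This leaves two questions. Does the $1/\eps$ barrier for deterministic algorithms extend from Hamming distance to $p>0$? If it does not, what is the right exponent of $1/\eps$? We show that the exponent drops to $1/(p+1)$ for every $p>0$, and that lowering it further, for $p$ not even, is equivalent to breaking the barrier for Hamming distance.

\subsection{Definitions and preliminaries.}
\paragraph{Model.}
We write $[k]=\{0,\dots,k-1\}$. Strings are indexed from $0$ and their symbols lie in $[U]$. We use the word RAM, and outputs are floating point numbers. Throughout, $0<\eps\le1/2$. In algorithmic statements $p$ is rational; a real $p$ can first be rounded. The notation $\tO$ hides factors polynomial in $\log(nU/\eps)$ and in the bit length of $p$. We do not optimize these factors, and they are larger than in~\cite{SU19}.

\paragraph{Text-to-pattern distance.}
At \emph{alignment} $s\in\{0,\dots,n-m\}$, the \emph{aligned pairs} are the pairs of positions $(s+j,j)$, $j\in[m]$, of the text and the pattern. Let
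\[
D_p[s]=\sum_{j\in[m]}\bigl|T[s+j]-P[j]\bigr|^p ,
\]
and let $D_0[s]$ be the number of mismatches. A \emph{$(1\pm\eps)$-approximation} estimates $D_p[s]^{1/p}$ (or $D_0[s]$, if $p=0$) with relative error at most $\eps$ for all $s$. For $p>0$ it suffices to estimate $D_p$ with relative error $\eps\min(1,p)/4$. For constant $p$, approximating $D_p$ and approximating $D_p^{1/p}$ are the same task up to a constant factor in $\eps$.

\paragraph{Convolutions and match counts.}
For $f,g:[U]\to\mathbb Z$, the \emph{convolution query} $(f,g)$ returns the array
\[
\conv(f,g)[s]=\sum_{j\in[m]}f(T[s+j])\,g(P[j]).
\]
It takes time $\tO(n)$ when $f$ and $g$ can be evaluated in time $\tO(1)$. Suppose that some positions of the two strings carry labels from a set of size $\sigma$. The \emph{match count} is the array that gives, for each alignment, the number of aligned pairs whose two positions have the same label. It is computed in time $\tO(\sigma n)$ with one convolution per label~\cite{FP74}.

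\subsection{Our results.}
The main result improves both theorems of~\cite{SU19} and removes the randomization from the second. As there, $p$ need not be constant.

\begin{theorem}\label{th:main}
For every $p>0$, a $(1\pm\eps)$-approximation of the text-to-pattern $\ell_p$ distances can be computed \emph{deterministically} in time
\[
\tO\bigl(n\,(p+\eps^{-1/(p+1)})\bigr)\quad\text{if }p\ge1,
\qquad
\tO\bigl(n\,(p\eps)^{-1/(p+1)}\bigr)\quad\text{if }p<1.
\]
For constant $p$, the algorithm accesses the text only through $\tO(\eps^{-1/(p+1)})$ convolution queries with $\{0,1\}$-valued functions.
\end{theorem}

The number of queries is optimal up to logarithmic factors.

\begin{theorem}\label{th:lower}
Fix a real $p\ge0$ with $p\notin\{2,4,6,\dots\}$. Consider a deterministic $(1\pm\eps)$-approximation algorithm that knows $P$, has unlimited time, and accesses $T$ only through adaptively chosen convolution queries $(f,g)$ with $|f|\le2^w$. For small enough $\eps$, it makes
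\[
\Omega\Bigl(\frac{\eps^{-1/(p+1)}}{w+\log(1/\eps)}\Bigr)
\]
queries in the worst case. This holds for some $U=\Theta(\eps^{-1/(p+1)})$, every multiple $m$ of $U^2$, and every $n\ge m$.
\end{theorem}

Outside this model, our algorithm can be combined with~\cite{FJPU26}. This saves a further polynomial factor whenever $\eps$ is polynomially small in $m$.

\begin{corollary}\label{cor:sparse}
Let $p>0$ be constant. For every $\kappa>0$ there is $\kappa'>0$ such that a $(1\pm\eps)$-approximation can be computed deterministically in time $\tO(nm^{\kappa}+nm^{-\kappa'}\eps^{-1/(p+1)})$.
\end{corollary}

Since $\kappa'$ may be far smaller than $\kappa$, the corollary does not give a better exponent valid for all $m$ and $\eps$. The next theorem says what such an improvement would take. For constant $p\ge0$, let $\gamma_p$ be the infimum of those $\gamma\ge0$ for which there is a deterministic $(1\pm\eps)$-approximation algorithm with time $\tO(n/\eps^\gamma)$.

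\begin{theorem}\label{th:equiv}
We have $\gamma_0\le1$, and for every constant $p>0$ that is not an even integer,
\[
\frac{\gamma_0}{p+1}\ \le\ \gamma_p\ \le\ \frac{\gamma_0}{p\gamma_0+1}.
\]
In particular, $\gamma_p=1/(p+1)$ if and only if $\gamma_0=1$.
\end{theorem}

We do not determine whether $\gamma_0=1$, so optimality among unrestricted deterministic algorithms remains conditional. The reduction behind the upper bound uses the Hamming algorithm as a black box. As a by-product it carries the randomized bounds of~\cite{FKN26,Uzn26} over to every constant $p>0$; for example, it gives time $\tO(n/\eps^{2/(2p+3)})$ (Corollary~\ref{cor:random}).

\section{Approximation of \texorpdfstring{$\ell_p$}{lp} distances}\label{sec:algo}
Like~\cite{LP11,SU19}, we treat each binary scale separately. At a single scale the task becomes a weighted count of aligned pairs with equal \emph{keys}, and we hash the keys to $\bigo(q)$ values. The hash function has two properties. First, distinct keys at distance at most $q$ never collide, so a collision adds only about $q^{-p}$ times the true cost of the pair. Second, only an $\bigo(1/q)$ fraction of the more distant pairs collide. Together these give relative error about $q^{-(p+1)}$. The second property depends on the input, and we obtain it by choosing the hash function one bit at a time.

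\paragraph{Decomposition.}
Multiply all symbols by $2$. This scales $D_p$ by a known factor and makes distinct symbols differ by at least $2$. Let the new symbols lie in $[2^u]$, and write $x_i=\lfloor x/2^i\rfloor$. The following partition of pairs, and the expansion in Section~\ref{sec:weights}, are in the style of the fast multipole method~\cite{GR87}.

A \emph{type} is a pair $\tau=(i,d)$ with $i\in[u]$ and $d\in\{-3,-2,2,3\}$. For a text symbol $x$ and a pattern symbol $y$, define their \emph{keys} and their \emph{weight} by
\[
a_\tau(x)=x_i+3,\qquad b_\tau(y)=y_i+d+3,\qquad
w_\tau(x,y)=\bigl|2^id+(x\bmod2^i)-(y\bmod2^i)\bigr|^p .
\]
Call $y$ \emph{active} for $\tau$ if $|\lfloor(y_i+d)/2\rfloor-y_{i+1}|\le1$. Keys are nonnegative, and for all $x,y$,
\begin{equation}\label{eq:weight}
2^{ip}\le w_\tau(x,y)\le(4\cdot2^i)^p .
\end{equation}

\begin{lemma}\label{lem:decomp}
For all symbols $x,y$,
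\[
|x-y|^p=\sum_\tau\ind{y\text{ is active for }\tau}\cdot\ind{a_\tau(x)=b_\tau(y)}\cdot w_\tau(x,y).
\]
\end{lemma}
\begin{proof}
Let $\Delta_i=x_i-y_i$. Both indicators equal $1$ exactly when $\Delta_i=d$ and $|\Delta_{i+1}|\le1$, and then $w_\tau(x,y)=|x-y|^p$. For $x=y$ this never happens. For $x\ne y$ we have $|\Delta_0|\ge2$ and $\Delta_u=0$. Moreover, $|\Delta_i|\le1$ implies $|\Delta_{i+1}|\le1$. Hence exactly one $i$ has $|\Delta_i|\ge2$ and $|\Delta_{i+1}|\le1$. For this $i$ we have $|\Delta_i|\le2|\Delta_{i+1}|+1\le3$, so exactly one type contributes.
\end{proof}

\paragraph{Separating bits.}
We use the following standard small-bias family.

\begin{lemma}[\cite{AGHP92}]\label{lem:bias}
For $v\ge1$ and $0<\lambda\le1/2$ there is a list $\mathcal G$ of $\bigo((v/\lambda)^2)$ maps $[2^v]\to\{0,1\}$, each computable in time $\operatorname{poly}(v/\lambda)$, such that for all $a\ne b$,
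\[
\tfrac{1-\lambda}2\le\Pr_{g\in\mathcal G}[g(a)\ne g(b)]\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Take a field $\mathbb F$ of characteristic $2$ with $v/\lambda\le|\mathbb F|<2v/\lambda$. Read the bits of $a$ as the coefficients of a polynomial $\pi_a$ of degree less than $v$. For $\alpha,\beta\in\mathbb F$, let $g_{\alpha,\beta}(a)$ be the inner product modulo $2$ of the coordinate vectors of $\beta$ and $\pi_a(\alpha)$. We have $\pi_a(\alpha)=\pi_b(\alpha)$ for at most a $\lambda$ fraction of all $\alpha$. For every other $\alpha$, exactly half of all $\beta$ separate $a$ from $b$.
\end{proof}

\subsection{Weighted matches}\label{sec:weights}
We first show that the weights $w_\tau$ add little to the cost of a match count.

\begin{lemma}\label{lem:weighted}
Fix a type $\tau=(i,d)$ and $0<\delta\le1/2$. Let some positions of $T$ and $P$ carry labels from a set of size $\sigma$. Let $E[s]$ be the sum of $w_\tau$ over the equally labelled aligned pairs at alignment $s$. Then $E$ can be computed with relative error $\delta$ in deterministic time $\tO((1+p)\sigma n)$, where $\tO$ also hides powers of $\log(1/\delta)$.
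\end{lemma}
\begin{proof}
Let $R$ be the least power of two with $R\ge8(1+p)$. Split into integer and fractional parts:
\[
R\Bigl(d+\frac{x\bmod2^i}{2^i}\Bigr)=\alpha(x)+\xi(x),\qquad
R\cdot\frac{y\bmod2^i}{2^i}=\beta(y)+\theta(y).
\]
Each of $\alpha,\beta$ takes at most $R$ values, and $\xi,\theta\in[0,1)$ are multiples of $2^{-i}$. The integer $e=\alpha(x)-\beta(y)$ satisfies $|e-Rd|<R$, hence $R<|e|<4R$. The binomial series gives
\begin{equation}\label{eq:series}
w_\tau(x,y)=\Bigl(\frac{2^i|e|}{R}\Bigr)^p\sum_{r\ge0}\binom pr e^{-r}\bigl(\xi(x)-\theta(y)\bigr)^r .
\end{equation}
Since $|\binom pr|\le(1+p)^r$, we have $|\binom pr e^{-r}|\le8^{-r}$. Thus the series is at least $6/7$, and the absolute values of its terms add up to at most $8/7$. Keeping only the terms with $r<K$, for a suitable $K=\bigo(\log(1/\delta))$, changes every weight by a relative error of at most $\delta/2$.

Fix a label and exponents $\mu,\nu<K$. Form the product of Laurent polynomials
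\[
\Bigl(\sum_j\xi(T[j])^\mu\,z^{8Rj+\alpha(T[j])}\Bigr)
\Bigl(\sum_j\theta(P[j])^\nu\,z^{-8Rj-\beta(P[j])}\Bigr),
\]
where both sums run over the positions with this label. For $|e|<4R$, the coefficient of $z^{8Rs+e}$ is the sum of $\xi^\mu\theta^\nu$ over the pairs at alignment $s$ that have this label and satisfy $\alpha-\beta=e$. The product is a convolution of length $\bigo(nR)$ on numbers with $\bigo(Ku)$ bits, and we compute it exactly. There are $\sigma K^2$ such products.

From them we obtain, for each $s$, $e$ and $r<K$, the exact sum of $(\xi-\theta)^r$ over the equally labelled pairs at $s$ with $\alpha-\beta=e$. Finally we combine these sums with the coefficients in~\eqref{eq:series}. For each $s$ this is a sum of $\bigo(RK)$ terms whose absolute values add up to at most $\frac43E[s]$. Floating point arithmetic with $\tO(1)$ bits therefore keeps the rounding error below $\frac\delta2E[s]$.
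\end{proof}

\begin{remark}\label{rem:rank}
For constant $p$, the truncated weight is a linear combination of $\tO(1)$ products $f(x)g(y)$ of $\{0,1\}$-valued functions, with coefficients of total absolute value $\bigo(2^{ip})$.
\end{remark}
To see this, fix $\alpha$ and $\beta$ in one of $R^2=\bigo(1)$ ways, expand $(\xi-\theta)^r$, and write $\xi^\mu,\theta^\nu\in[0,1]$ in binary. The absolute values of the coefficients add up to at most $4R^2(4\cdot2^i)^p\sum_r(2/8)^r$. So for constant $p$, Lemma~\ref{lem:weighted} can be implemented with $\tO(1)$ ordinary match counts with $\sigma$ labels. By~\eqref{eq:weight} each of these counts is at most $E[s]/2^{ip}$, so $\tO(1)$ bits of precision again suffice.

\subsection{Hashing the keys}
Suppose that some positions of the two strings carry keys from $[V]$, where $V=\bigo(U)$. In this subsection we count only aligned pairs in which both positions have a key. A pair with keys $a,b$ is a \emph{false match} of a map $h$ if $a\ne b$ and $h(a)=h(b)$.

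\begin{lemma}\label{lem:hash}
Let $q=2^k\ge2$, and let $\Far[s]$ be the number of pairs at alignment $s$ whose keys differ by more than $q$. One can deterministically find $\bigo(\log n)$ maps $h:[V]\to[2q]$, and assign one of them to each alignment $s$, so that the assigned map has at most $32\Far[s]/q$ false matches at $s$. The cost is $\tO(n)$ time plus $\tO(1)$ match counts with at most $4q$ labels, and each map can be evaluated in time $\tO(1)$. Here $\tO$ also hides powers of $k$.
\end{lemma}

Random hashing of the alphabet is the idea behind the algorithm of Kopelowitz and Porat~\cite{KP18}. Choosing hash bits greedily from a small-bias family, and displacing the low bits of a key by a function of its high bits, are known from deterministic perfect hashing~\cite{AN96,HMP01}. The estimator~\eqref{eq:estimator} below follows Karloff~\cite{Kar93}.

\begin{proof}
Let $\blk(a)=\lfloor a/q\rfloor$ be the \emph{block} of $a$, and let $\bit_1(a),\dots,\bit_k(a)$ be the bits of $a\bmod q$. Take $\mathcal G$ from Lemma~\ref{lem:bias} with $\lambda=1/(2k)$. For $g_1,\dots,g_k\in\mathcal G$ and $0\le t\le k$, put
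\[
h_t(a)=\bigl(\blk(a)\bmod2,\ \bit_1(a)\oplus g_1(\blk(a)),\ \dots,\ \bit_t(a)\oplus g_t(\blk(a))\bigr).
\]
For any map $h$, let $C_h[s]$ be the number of pairs at $s$ with $h(a)=h(b)$. This is a match count. Let $F_h[s]$ be the number of these pairs with $\blk(a)\ne\blk(b)$. We use three facts.
\begin{enumerate}
\item[(i)] $F_{h_0}[s]\le\Far[s]$, because keys in distinct blocks of equal parity differ by more than $q$.
\item[(ii)] $F_{h_k}[s]$ is the number of false matches of $h_k$ at $s$, because $h_k$ is injective on each block.
\item[(iii)] $C_{h_t}[s]-F_{h_t}[s]$ does not depend on $g_1,\dots,g_t$. It counts the pairs that lie in one block and agree in $\bit_1,\dots,\bit_t$.
\end{enumerate}

We can estimate $F_h$ by appending one more bit to $h$. Define
\begin{equation}\label{eq:estimator}
\widehat F_h[s]=\frac2{|\mathcal G|}\sum_{g\in\mathcal G}\bigl(C_h[s]-C_{(h,\,g\circ\blk)}[s]\bigr).
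\end{equation}
A pair counted by $F_h[s]$ contributes between $1-\lambda$ and $1$, and all other pairs contribute $0$. Therefore $F_h/2\le\widehat F_h\le F_h$.

If $\widehat F_{h_0}[s]=0$, then no $h_k$ has a false match at $s$, and we assign an arbitrary fixed one. For every other $s$, let $W_s$ be the least integer power of two with $W_s\ge\widehat F_{h_0}[s]$. Then
\[
F_{h_0}[s]/2\le W_s\le2F_{h_0}[s].
\]

The remaining alignments are assigned in rounds. Let $S$ be the set of those still unassigned. For $t=1,\dots,k$ in turn, try every $g_t\in\mathcal G$ and keep one that minimizes $\sum_{s\in S}C_{h_t}[s]/W_s$. By (iii), the same choice minimizes
\[
\Phi_t=\sum_{s\in S}F_{h_t}[s]/W_s .
\]
A pair counted by $F_{h_{t-1}}$ is counted by $F_{h_t}$ exactly when $g_t(\blk(a))\oplus g_t(\blk(b))=\bit_t(a)\oplus\bit_t(b)$. At most a $(1+\lambda)/2$ fraction of $\mathcal G$ satisfies this. The minimum is at most the average, so $\Phi_t\le\frac{1+\lambda}2\Phi_{t-1}$. Since $\Phi_0\le2|S|$ and $(1+\lambda)^k\le2$, we get $\Phi_k\le4|S|/q$.

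By Markov's inequality, at least half of all $s\in S$ have $F_{h_k}[s]\le8W_s/q$. Assign $h_k$ to every $s\in S$ with $\widehat F_{h_k}[s]\le8W_s/q$. This removes at least half of $S$, and each removed alignment satisfies
\[
F_{h_k}[s]\le16W_s/q\le32F_{h_0}[s]/q\le32\Far[s]/q .
\]
By (ii), this is the required bound. There are $\bigo(\log n)$ rounds, and each uses $\bigo(k|\mathcal G|)$ match counts with at most $2^{k+2}$ labels.
\end{proof}

\subsection{Algorithm for \texorpdfstring{$p>0$}{p>0}}

\begin{algo}\label{algo}
Let $\delta=\eps\min(1,p)/12$, and let $q$ be the least power of two with $q\ge8(16u/\delta)^{1/(p+1)}$.
\begin{enumerate}
\item For each type $\tau$:
\begin{enumerate}
\item Give keys $a_\tau$ to all text positions, and keys $b_\tau$ to the pattern positions with active symbols. Apply Lemma~\ref{lem:hash}.
\item For each resulting map $h$, apply Lemma~\ref{lem:weighted} with the hashed keys as labels.
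\item For each $s$, let $\widehat E_\tau[s]$ be the value obtained with the map assigned to $s$.
\end{enumerate}
\item Use $\sum_\tau\widehat E_\tau[s]$ as the estimate of $D_p[s]$. Take the $p$-th root and undo the doubling of symbols.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $s$, and let $E_\tau[s]$ be the exact quantity estimated by $\widehat E_\tau[s]$. By Lemma~\ref{lem:decomp}, $\sum_\tau E_\tau[s]$ equals $D_p[s]$ plus the total weight of the false matches.

Consider a type $\tau=(i,d)$. If the keys of $x$ and $y$ differ by more than $q$, then $|x_i-y_i|\ge q-2$. As $q\ge8$, this gives $|x-y|>(q-3)2^i\ge q2^{i-1}$. Hence $\Far[s]\le D_p[s]/(q2^{i-1})^p$. By Lemma~\ref{lem:hash} and~\eqref{eq:weight}, the false matches of this type have total weight at most
\[
\frac{32}q\cdot\frac{D_p[s]}{(q2^{i-1})^p}\cdot(4\cdot2^i)^p
=4\Bigl(\frac8q\Bigr)^{p+1}D_p[s]\le\frac\delta{4u}D_p[s].
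\]
There are $4u$ types, so $D_p[s]\le\sum_\tau E_\tau[s]\le(1+\delta)D_p[s]$. Including the error of Lemma~\ref{lem:weighted}, we estimate $D_p[s]$ with relative error at most $3\delta=\eps\min(1,p)/4$, as required.

The time is $\tO((1+p)qn)=\tO((1+p)\delta^{-1/(p+1)}n)$. For $p<1$ this is the claimed bound. For $p\ge1$, either $p+1\le\log_2(1/\eps)$ or $\eps^{-1/(p+1)}\le2$. In both cases $(1+p)\eps^{-1/(p+1)}=\tO(p+\eps^{-1/(p+1)})$.

For constant $p$, Remark~\ref{rem:rank} shows that the algorithm consists of $\tO(1)$ match counts with $\bigo(q)$ labels and $\tO(n)$ further time. In each string, the label of a position, or its absence, is a function of its symbol. Every match count is therefore a sum of $\bigo(q)$ convolution queries with $\{0,1\}$-valued functions. The text is not used anywhere else.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Theorem~1.2 of~\cite{FJPU26} states that for every $\kappa>0$ there is $\kappa'>0$ with the following property. A sum of $L$ convolutions of length-$N$ vectors, with $t$ nonzero entries in total, can be computed in time $\tO((t+N)N^\kappa+N^{1-\kappa'}L)$ over a field of characteristic larger than $N$. That algorithm is deterministic.

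Cut the text into $\bigo(n/m)$ overlapping pieces of length at most $2m$. On each piece a match count is such a sum, with $N=2m$, $t\le3m$ and $L=\bigo(q)$. Its entries are at most $m$, so they can be computed modulo a prime between $2m$ and $4m$. Use this for each of the $\tO(1)$ match counts of Algorithm~\ref{algo}.
\end{proof}

\section{Lower bound on the number of convolutions}
Counting convolutions as a complexity measure for string matching goes back to Muthukrishnan and Palem~\cite{MP94}. To prove Theorem~\ref{th:lower}, we perturb a text so that no query notices but one distance changes. The change is measured by the next lemma. It is a quantitative form of the classical conditional definiteness of $|x-y|^p$ (see~\cite{Mic86}), and it is the only place where even $p$ must be excluded. For $p=0$, read $|a-b|^p$ as $\ind{a\ne b}$.

\begin{lemma}\label{lem:energy}
Let $p\ge0$, $p\notin\{2,4,\dots\}$, and let $k=\lfloor p/2\rfloor+1$. There is $c_p>0$ with the following property. If $v:\mathbb Z\to\mathbb R$ has finite support and $\sum_av_a\pi(a)=0$ for every polynomial $\pi$ of degree less than $k$, then
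\[
\Bigl|\sum_{a,b}v_av_b|a-b|^p\Bigr|\ge c_p\sum_av_a^2 .
\]
\end{lemma}
\begin{proof}
For $p=0$ the double sum equals $-\sum_av_a^2$. Let $p>0$, so that $2k-2<p<2k$. The Taylor remainder $\rho(t)=\cos t-\sum_{r<k}(-1)^rt^{2r}/(2r)!$ satisfies $(-1)^k\rho(t)\ge0$ for all real $t$. It is $\bigo(t^{2k})$ at $0$ and $\bigo(t^{2k-2})$ at infinity. Hence $C=\int_0^\infty\rho(t)t^{-1-p}\,dt$ is finite and nonzero, and by scaling
\[
C|z|^p=\int_0^\infty\rho(zt)\,t^{-1-p}\,dt .
\]
For $r<k$, every monomial of $(a-b)^{2r}$ has degree less than $k$ in $a$ or in $b$. Thus $\sum_{a,b}v_av_b(a-b)^{2r}=0$, and only the cosine survives:
\[
C\sum_{a,b}v_av_b|a-b|^p=\int_0^\infty\Bigl|\sum_av_a\exp(\mathrm iat)\Bigr|^2t^{-1-p}\,dt\ \ge\ (2\pi)^{-p}\sum_av_a^2 .
\]
The last step restricts the integral to $[0,2\pi]$ and uses Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
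Let $U=\lfloor(c/\eps)^{1/(p+1)}\rfloor$, where $c>0$ is a small constant depending on $p$. Let $m=MU^2$ and $P[j]=j\bmod U$.

For $v\in\{-1,0,1\}^{[U]}$ with $\sum_av_a=0$, choose a text $T_v$ of period $U^2$ as follows. For all $a,b\in[U]$, exactly $1+v_av_b$ of the $U$ positions $j\in[U^2]$ with $j\equiv b\pmod U$ hold the symbol $a$. This is possible because these counts are nonnegative and add up to $U$ for each $b$. Every window of length $m$ meets each residue modulo $U^2$ exactly $M$ times. So on $T_v$,
\begin{align}
\conv(f,g)[s]&=M\sum_bg\bigl((b-s)\bmod U\bigr)\Bigl(\sum_af(a)+v_b\sum_av_af(a)\Bigr),\label{eq:answers}\\
D_p[0]&=M\sum_{a,b}(1+v_av_b)|a-b|^p.\label{eq:dist}
\end{align}

Run the algorithm on $T_0$, and let $(f_1,g_1),\dots,(f_N,g_N)$ be its queries. Suppose that $N(w+\log_2U+2)\le U/4$. We find a perturbation by the pigeonhole argument of partial colouring~\cite{Bec81}. With $k$ as in Lemma~\ref{lem:energy}, map each $z\in\{0,1\}^{[U]}$ to the list of the integers $\sum_az_af_t(a)$ for $1\le t\le N$ and the moments $\sum_az_aa^r$ for $0\le r<k$. For large $U$, the number of possible lists is at most
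\[
(2^{w+1}U+1)^N(U^k+1)^k<2^{U/2}.
\]
So more than $2^{U/2}$ vectors share a list. A Hamming ball of radius $U/10$ has at most $2^{0.47U}$ points, so two of these vectors differ in more than $U/10$ coordinates. Let $v$ be their difference.

The vector $v$ is orthogonal to every $f_t$. By~\eqref{eq:answers} and induction on $t$, the algorithm asks the same queries on $T_v$ as on $T_0$ and receives the same answers. It therefore gives the same output. If that output is correct for both texts, the ratio of their values of $D_p[0]$ is $1\pm\bigo(\eps)$, with a constant depending only on $p$.

On the other hand, $D_p[0]\le MU^{p+2}$ on $T_0$. By~\eqref{eq:dist} and Lemma~\ref{lem:energy}, the two values differ by at least $Mc_pU/10$. Their ratio thus differs from $1$ by at least $c_p/(10U^{p+1})\ge c_p\eps/(10c)$. For small $c$ this is a contradiction. Hence $N>U/(4(w+\log_2U+2))$.
\end{proof}

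\section{Hamming distances}
For $p=0$ no decomposition is needed. Apply Lemma~\ref{lem:hash} with the symbols as keys and with $q$ the least power of two that is at least $32/\eps$. Since $\Far[s]\le D_0[s]$, hashing hides at most $\eps D_0[s]$ mismatches at each $s$. This takes deterministic time $\tO(n/\eps)$, so $\gamma_0\le1$. The rest of this section proves the two inequalities of Theorem~\ref{th:equiv}. From now on $p>0$ is constant.

\subsection{Hamming distances from \texorpdfstring{$\ell_p$}{lp} distances}
For odd integer $p$, finite differences extract an exact equality test from $|x-y|^p$; compare~\cite{LUW19}. For general $p$ they give an approximate test, which is enough here.

\begin{lemma}\label{lem:down}
If $p$ is not an even integer, then $\gamma_0\le(p+1)\gamma_p$.
\end{lemma}
\begin{proof}
Assume a deterministic $\ell_p$ algorithm with time $\tO(n/\eps^\gamma)$. Fix an integer constant $K>p$, and let $q=2^k=\Theta(1/\eps)$.

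\emph{Small alphabets.} We first approximate Hamming distances over $[4q]$ with relative error $1/q$. Put $v_r=(-1)^r\binom Kr$ for $0\le r\le K$, and
\[
G(z)=\sum_{r,r'}v_rv_{r'}|z+r-r'|^p .
\]
The vector $v$ annihilates all polynomials of degree less than $K$, so $G(0)\ne0$ by Lemma~\ref{lem:energy}. Up to sign, $G$ is the central difference of order $2K$ of $|z|^p$. The mean value theorem for differences gives $|G(z)|=\bigo(|z|^{p-2K})$ for $|z|\ge2K$.

Let $L\ge2K$ be an integer. For $i\in[k+2]$ and $0\le r,r'\le K$, define
\[
\varphi_{i,r,r'}(a)=L\,(a\bmod2^i)+
\begin{cases}r&\text{if $\lfloor a/2^i\rfloor$ is even},\\ r'&\text{otherwise},\end{cases}
\]
and let $\Psi_i(a,b)=\sum_{r,r'}v_rv_{r'}|\varphi_{i,r,r'}(a)-\varphi_{i,r,r'}(b)|^p$.

If $a$ and $b$ agree in bit $i$, the absolute value does not depend on $r,r'$, and $\Psi_i(a,b)=0$. Otherwise $\Psi_i(a,b)=G\bigl(L((a\bmod2^i)-(b\bmod2^i))\bigr)$. This equals $G(0)$ if $i$ is the lowest bit in which they differ, and is $\bigo(L^{p-2K})$ in absolute value if it is not. For a suitable $L=\Theta((kq)^{1/(2K-p)})$ we conclude that
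\[
\frac1{G(0)}\sum_i\Psi_i(a,b)=\Bigl(1\pm\frac1{2q}\Bigr)\ind{a\ne b}.
\]

Sum this over the aligned pairs. Up to relative error $1/(2q)$, the array $D_0$ is then a combination, with bounded coefficients, of $\bigo(k)$ arrays $D_p$. Each of them is obtained by applying one map $\varphi_{i,r,r'}$ to both strings. Equal symbols stay equal, so each such array is at most $\bigo((Lq)^p)D_0$ entrywise. It therefore suffices to compute them with relative error $c/(kq(Lq)^p)$ for a small constant $c$. The time is
\begin{equation}\label{eq:smalltime}
\tO\bigl(n\,q^{\gamma(p+1+p/(2K-p))}\bigr).
\end{equation}

\emph{Large alphabets.} We repeat the proof of Lemma~\ref{lem:hash}, with the symbols as keys and with approximate match counts. Note that $m-C_h[s]$ is a Hamming distance over at most $4q$ symbols, and that it is at most $D_0[s]$. So the first part gives every $C_h[s]$ with additive error $D_0[s]/q$.

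This time we choose $W_s$ with $D_0[s]/2\le W_s\le2D_0[s]$. To do so, take twice the average over $g\in\mathcal G$ of the exact Hamming distance of the binary strings $g(T)$ and $g(P)$. This lies between $D_0[s]/2$ and $D_0[s]$. Alignments where it is zero are answered at once, and otherwise we round it up to a power of two.

We still have $\Phi_0\le2|S|$. The quantity minimized at each step is now known to within $2|S|/q$, so
\[
\Phi_t\le\tfrac{1+\lambda}2\,\Phi_{t-1}+4|S|/q .
\]
Since $(1+\lambda)/2\le3/4$, this gives $\Phi_k\le20|S|/q$. At least half of $S$ therefore has $F_{h_k}[s]\le40W_s/q$.

The value $\widehat F_{h_k}[s]$ is known to within $4D_0[s]/q\le8W_s/q$. Accept $s$ if the computed value is at most $48W_s/q$. Then at least half of $S$ is accepted, and each accepted $s$ has $F_{h_k}[s]\le112W_s/q\le224D_0[s]/q$. For it, output the estimate of $m-C_{h_k}[s]=D_0[s]-F_{h_k}[s]$. The relative error is at most $225/q$, which is at most $\eps$ for a suitable $q=\Theta(1/\eps)$.

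The total time is again~\eqref{eq:smalltime}. Since $K$ can be arbitrarily large, $\gamma_0\le(p+1)\gamma$.
\end{proof}

\subsection{\texorpdfstring{$\ell_p$}{lp} distances from Hamming distances}
The next reduction adapts the reference windows of Uzna\'nski~\cite[Section~2]{Uzn26}. The set $B$ below is constructed as in that paper. There, equality of symbols is handled by a majority vote. We need closeness of symbols, which is not transitive, and we use two thresholds in place of the vote.

\begin{lemma}\label{lem:up}
Let $1\le q\le\eps^{-\bigo(1)}$ be an integer. Computing a $(1\pm\eps)$-approximation of the $\ell_p$ distances reduces, in deterministic time $\tO(qn)$, to $\tO(n/m)$ instances of $(1\pm\eps')$-approximate Hamming distances with pattern length $m$ and text length $2m$. Here $\eps'=\min(1/2,\eps q^p/\Lambda)$ for some $\Lambda=\tO(1)$.
\end{lemma}
\begin{proof}
Double the symbols as in Section~\ref{sec:algo}, and let $Q=\lceil\log_{5/4}(2m)\rceil$. Theorem~\ref{th:main} gives a factor-$2$ approximation of $D_p$ in time $\tO(n)$. Use it to partition the alignments with $D_p[s]>0$ into $\tO(n/m)$ groups. Within a group, alignments differ by at most $m/(4Q)$ and satisfy $H/4\le D_p[s]\le H$ for a common $H$.

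Fix a group. After trimming the text, it is a set $S\subseteq\{0,\dots,r\}$ with $0,r\in S$ and $r\le m/(4Q)$, and the text has length $m+r$. We estimate the contribution of the first $m'\le\lceil m/2\rceil$ pattern positions. The other half of the pattern is handled by reversing both strings. Only text positions below $m'+r$ and pattern positions below $m'$ are involved; call these positions \emph{relevant}.

\emph{Windows.} Compute $B_0=\{0\}$ and $B_{t+1}=B_t+S$ by convolutions. Since $|B_Q|\le Qr+1<2m$, some $t<Q$ has $|B_{t+1}|\le\frac54|B_t|$. Put $B=B_t$. For $s\in S$, both $B$ and $B+s$ lie in $B_{t+1}$, so
\begin{equation}\label{eq:overlap}
|B\cap(B+s)|\ge\tfrac34|B| .
\end{equation}
The \emph{window} of a relevant position $j$, in either string, is the set of text positions $j+B$. All of them are at most $m'-1+Qr<m$.

For $j<m$ and $s\in S$ we have $|T[j]-T[j+s]|\le|T[j]-P[j]|+|P[j]-T[j+s]|$. Write $b\in B$ as a sum of $t$ elements of $S$, and apply this inequality $t$ times. Then $|T[j]-T[j+b]|$ and $|P[j]-T[j+b]|$ are each bounded by a sum of at most $2Q$ terms. The $p$-th power of each term, summed over relevant $j$, is at most $H$. Using $(z_1+\dots+z_l)^p\le l^p\sum_iz_i^p$, we get for every $b\in B$
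\begin{equation}\label{eq:chain}
\sum_{j<m'+r}|T[j]-T[j+b]|^p\le(2Q)^{p+1}H,\qquad
\sum_{j<m'}|P[j]-T[j+b]|^p\le(2Q)^{p+1}H .
\end{equation}

\emph{Comparing a symbol with its window.} For a relevant position $j$ with symbol $x$ and an integer $L\ge1$, let $\phi_L$ be the fraction of $b\in B$ with $|x-T[j+b]|\le L$. We can compute, for all relevant positions in time $\tO(m)$, numbers $\psi_L$ with
\[
\phi_L-0.01\le\psi_L\le\phi_{100L}+0.01 .
\]
To this end, take the $100$ grids $c_o(x)=\lfloor(x+oL)/(100L)\rfloor$, $o\in[100]$. Symbols at distance at most $L$ are separated by at most one grid. Symbols at distance more than $100L$ are separated by all of them. Take $\mathcal G$ with $\lambda=0.01$, and let $\psi_L$ be the average of $(-1)^{g(c_o(x))+g(c_o(T[j+b]))}$ over $o$, $g\in\mathcal G$ and $b\in B$. The average over $g$ is $1$ for equal cells and lies in $[0,0.01]$ for distinct cells, which proves both bounds. One convolution with the indicator of $B$ for each pair $(o,g)$ suffices.

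\emph{Classifying positions.} Fix a type $\tau=(i,d)$ and put $L=4q2^i$. Give keys to the relevant positions as in Algorithm~\ref{algo}. By Lemma~\ref{lem:decomp}, we need the total weight of the aligned pairs with equal keys. The symbols of such a pair differ by at most $L$.

Call a relevant position \emph{typical} if $\psi_L\ge0.9$, and \emph{plausible} if $\psi_{101L}\ge0.5$. An atypical position has $\phi_L<0.91$. Averaging~\eqref{eq:chain} over $b\in B$ shows that each string has at most
\[
A=(2Q)^{p+1}H/(0.09L^p)
\]
atypical positions.

Consider an aligned pair of relevant positions at $s\in S$. Suppose that one position is typical and has symbol $x$, and let $y$ be the symbol of the other. The typical position has $\phi_{100L}\ge0.89$. By~\eqref{eq:overlap}, at least a $0.64$ fraction of the window of the \emph{other} position holds symbols within $100L$ of $x$. This has two consequences.
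\begin{enumerate}
\item[(a)] If $|x-y|\le L$, then the other position has $\phi_{101L}\ge0.64$, so it is plausible.
\item[(b)] If the other position is plausible, then it has $\phi_{10100L}\ge0.49$. Since $0.64+0.49>1$, some symbol of its window is within $100L$ of $x$ and within $10100L$ of $y$. So $|x-y|\le10200L$.
\end{enumerate}

\emph{Pairs with a typical position.} By (a), such a pair with equal keys belongs to one of two disjoint classes. Either its text position is typical and its pattern position is plausible, or its text position is atypical and plausible and its pattern position is typical. By (b), the keys of any aligned pair at $s\in S$ in these classes differ by less than $10^5q$. They are therefore equal exactly when they are congruent modulo $10^5q$. Two applications of Lemma~\ref{lem:weighted}, with these residues as labels, give this part with relative error $\delta$ in time $\tO(qm)$.

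\emph{Pairs of atypical positions.} By Remark~\ref{rem:rank}, this part is, up to relative error $\delta$, a combination of $\tO(1)$ match counts with coefficients of total absolute value $\bigo(2^{ip})$. In each count the labels are keys, and at most $A$ positions of each string are labelled. Fill all other positions with one common blank symbol, and pad the text with blanks to length $2m$.

The resulting Hamming distance is at most $2A$. It equals the number of aligned pairs with a non-blank position, which is found by one convolution, minus the match count. A $(1\pm\eps')$-approximation thus gives the match count with additive error $2\eps'A$. The resulting error for this type is $\bigo(2^{ip}\eps'A)=\tO(\eps'q^{-p})\cdot H$.

Finally, add up over all types and both halves of the pattern. The exact contributions are nonnegative and sum to $D_p[s]\ge H/4$. The total relative error is thus $\delta+\tO(\eps'q^{-p})$. This is at most $\eps\min(1,p)/4$ for a suitable $\delta=\Theta(\eps)$ and a large enough $\Lambda$.
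\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
We have seen that $\gamma_0\le1$, and Lemma~\ref{lem:down} is the lower bound on $\gamma_p$. Given a Hamming algorithm with time $\tO(n/\eps^\gamma)$, Lemma~\ref{lem:up} yields time $\tO(qn+n(\eps q^p)^{-\gamma})$ for $\ell_p$. With $q=\lceil\eps^{-\gamma/(p\gamma+1)}\rceil$ this is $\tO(n/\eps^{\gamma/(p\gamma+1)})$, which proves the upper bound. Both bounds equal $1/(p+1)$ if $\gamma_0=1$, and both are smaller if $\gamma_0<1$.
\end{proof}

\begin{corollary}\label{cor:random}
For every constant $p>0$, a randomized algorithm computes a $(1\pm\eps)$-approximation of the $\ell_p$ distances, with high probability, in expected time
\[
\tO\Bigl(n\cdot\min\bigl\{\eps^{-2/(2p+3)},\ 1+(\eps^2m)^{-1/(2p+1)}\bigr\}\Bigr).
\]
\end{corollary}
\begin{proof}
Each Hamming instance of Lemma~\ref{lem:up} can be solved with randomization in time $\tO(m/\eps'^{2/3})$~\cite{FKN26}, and in expected time $\tO(m+\eps'^{-2})$~\cite[Theorem~1.1]{Uzn26}. To apply these results we rename the symbols to lie in $[3m]$ and assume $\eps'\ge1/(3m)$, an accuracy that already determines the distances exactly. Repetition and medians make all calls succeed with high probability. Take $q=\lceil\eps^{-2/(2p+3)}\rceil$ with the first algorithm, and $q=\lceil(\eps^2m)^{-1/(2p+1)}\rceil$ with the second.
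\end{proof}

\end{document}
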